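\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{On the rational homotopy type of Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

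\begin{abstract}
We prove that the rational minimal model of a compact Sasakian manifold is
determined by its cohomology ring and its Bianchi--Massey tensor, in every
dimension and for every fundamental group. The same holds for oriented
odd-dimensional sphere bundles over closed oriented formal manifolds.

The tensor cannot be replaced by Massey products: for $n\geq 4$, $n\neq5$, we
construct a non-formal simply connected compact Sasakian $(2n+1)$-manifold all
of whose Massey products vanish. We also find new obstructions to Sasakian
structures in terms of triple Massey products. One of them detects a simply
connected $K$-contact non-Sasakian manifold which has the rational cohomology
ring of a Sasakian manifold and no higher Massey products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the theorem of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}, the
minimal model of a compact K\"ahler manifold is determined by its cohomology
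ring. This article gives the corresponding statement for Sasakian manifolds.

Boyer and Galicki \cite[Chapter 7]{BG} asked which restrictions a Sasakian
structure imposes on Massey products. Biswas, Fern\'andez, Mu\~noz and Tralle
\cite{BFMT} proved that all Massey products of order at least four vanish on a
compact Sasakian manifold, while triple products can be non-zero, even in the
simply connected case. The later progress that concerns us is the following.
\begin{itemize}
\item A simply connected compact Sasakian $7$-manifold is formal if and only if
its triple Massey products vanish (Mu\~noz and Tralle \cite{MT}).
\item Crowley and Nordstr\"om \cite{CN} introduced the Bianchi--Massey tensor
$\SF$. Together with the cohomology ring, it determines the rational homotopy
type of closed $(k-1)$-connected manifolds of dimension at most $5k-3$, where
$k\geq2$. For simply connected manifolds this means dimension at most $7$.
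\item An oriented sphere bundle over a compact formal manifold has a minimal
$A_\infty$-model with only two operations, and it is formal if and only if
$\SF=0$ (Zhou, see \cite{Z}). The argument applies to Sasakian manifolds. Yang
and Liu \cite{YL} have extended this formality criterion to certain two-stage
sphere bundles.
\end{itemize}
Three problems remain.
\begin{enumerate}
\item Which invariants determine the homotopy type of a non-formal Sasakian
manifold?
\item Do triple Massey products decide formality above dimension $7$?
\item Which triple Massey products occur on Sasakian manifolds?
\end{enumerate}

Our main result, Theorem \ref{thm:main}, solves the first problem with no
hypothesis on dimension or connectivity:

\smallskip
{\it Let $M$ and $M'$ be compact Sasakian manifolds. A ring isomorphism
$H^*(M,\QQ)\to H^*(M',\QQ)$ is induced by an isomorphism of minimal models if and
only if it preserves the Bianchi--Massey tensor.}
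\smallskip

The proof constructs an explicit model from the ring and the tensor. The
vanishing theorem of \cite{BFMT} can be read off from this model, and Zhou's
criterion is the case $\SF=0$. In Theorem \ref{thm:bundles} we show that the same
two invariants classify odd-dimensional sphere bundles over formal manifolds,
where no Lefschetz property is available.

In Section \ref{sec:nonformal} we answer the second question in the negative
(Theorem \ref{thm:nonformal}):

\smallskip
{\it For every $n\geq4$, $n\neq5$, there is a non-formal simply connected compact
regular Sasakian manifold of dimension $2n+1$ all of whose Massey products are
zero.}
\smallskip

By \cite{MT}, dimension $9$ is the lowest possible. Non-formal manifolds without
Massey products appear in \cite{CN}; the point here is that they can be Sasakian.

Section \ref{sec:obstructions} deals with the third problem. Sasakian
$(2n+1)$-manifolds are $(n-1)$-formal \cite{PS} (see also \cite{Ka}), which
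excludes triple products in low degrees. We show that the remaining ones also
give obstructions. In dimension $7$ we determine the Zariski closure of the set
of tensors that occur, and find that it is a proper subvariety when $b_2\geq6$
(Theorem \ref{thm:seven}). We then prove the following (Theorem
\ref{thm:kcontact}):

\smallskip
{\it There is a simply connected compact $K$-contact $9$-manifold which has the
rational cohomology ring of a Sasakian manifold and a model of Tievsky's form
with the hard Lefschetz property, but does not have the real homotopy type of a
Sasakian manifold.}
\smallskip

A non-simply connected $K$-contact non-Sasakian manifold with a model of this
form was found in \cite{CNMY}. We do not determine exactly which rings and
tensors are realized by Sasakian manifolds, and the second question remains open
in dimension $11$.

\section{Massey products and the Bianchi--Massey tensor}\label{sec:prelim}

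The ground field $\Bbbk$ is $\QQ$ or $\RR$, and manifolds are connected. A DGA is
a non-negatively graded commutative differential algebra with $H^0=\Bbbk$. Two
DGAs are \emph{equivalent} if they are joined by a chain of quasi-isomorphisms.
Such a chain yields an isomorphism of minimal models that induces the same map on
cohomology. A \emph{model} for $M$ is a DGA equivalent to
$\SA_{PL}(M)\otimes\Bbbk$.

For Massey products we follow \cite[Section 2]{BFMT}; in particular, a product is
\emph{zero} if it contains $0$. We normalize the sign of the triple product so
that it is represented by $a_{12}a_3-(-1)^{|a_1|}a_1a_{23}$, where
$da_{12}=a_1a_2$ and $da_{23}=a_2a_3$.

Graded symmetric powers are denoted by $\Sym^k$, and their product by $\odot$.
For a graded commutative algebra $H$, put
$$
E(H)=\ker(\Sym^2H\to H),\qquad
\SB(H)=\ker\big(E(H)\otimes E(H)\to\Sym^4H\big).
$$
Let $H=H^*(\SA)$. Choose a linear map $\alpha\colon H\to\SA$ selecting closed
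representatives, with $\alpha(1)=1$, and write
$\alpha^2(a\odot b)=\alpha(a)\alpha(b)$. Choose a linear map
$\gamma\colon E(H)\to\SA$ of degree $-1$ with $d\gamma=\alpha^2$. The
\emph{Bianchi--Massey tensor} is
$$
\SF\colon\SB(H)\to H,\qquad
\SF\Big(\sum e_i\otimes e_i'\Big)=\Big[\sum\gamma(e_i)\,\alpha^2(e_i')\Big].
$$
It does not depend on $\alpha$ and $\gamma$, and it is natural for morphisms of
DGAs \cite[Section 2.2]{CN}. Thus it vanishes if $\SA$ is formal. (The definition
in \cite{CN} uses the symmetric quotient of $E(H)\otimes E(H)$, through which
$\SF$ factors.) When $H$ is a Poincar\'e duality algebra of dimension $m$, we only
use the component $\SB(H)^{m+1}\to H^m$. An isomorphism $\varphi$
\emph{preserves} $\SF$ if $\SF'\circ\varphi=\varphi\circ\SF$ on $\SB(H)^{m+1}$.

\begin{theorem}[\cite{Tie}, {\cite[Section 6]{PS}}]\label{thm:tievsky}
A compact Sasakian manifold $M$ of dimension $2n+1$ has a model
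\begin{equation}\label{eq:tievsky}
\Big(A\otimes\bigwedge(y),\,d\Big),\qquad |y|=1,\quad dA=0,\quad dy=\omega\in A^2,
\end{equation}
where $A$ is a Poincar\'e duality algebra of dimension $2n$, and
$\omega^k\colon A^{n-k}\to A^{n+k}$ is an isomorphism for all $k\geq0$.
\end{theorem}

Over $\RR$, the algebra $A$ is the basic cohomology. It has a Hodge decomposition
for which $\omega$ is of type $(1,1)$, and the Lefschetz property is proved in
\cite{ElK}. Over $\QQ$ one takes a quasi-regular structure and
$A=H^*(M/S^1,\QQ)$. The K\"ahler orbifold $M/S^1$ is formal \cite{BBFMT},
formality descends to $\QQ$ \cite{HS}, and \eqref{eq:tievsky} is the model of the
circle bundle over the Borel construction.

Multiplication by $\omega$ is injective on $A^{\leq n-1}$ and maps onto
$A^{\geq n+1}$. Therefore the cohomology $H$ of \eqref{eq:tievsky} satisfies
\begin{equation}\label{eq:split}
H^{\leq n}=A/\omega A,\qquad H^{\geq n+1}=y\cdot\ker\omega .
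\end{equation}

\section{The homotopy type of a Sasakian manifold}\label{sec:main}

\subsection{Two-term algebras}

\begin{definition}
A \emph{two-term DGA} is a DGA $\SA=R\oplus N$, where $R$ is a subalgebra, $N$ is
an ideal, $N\cdot N=0$, $dR=0$ and $dN\subset R$. We give $R$ weight $0$ and $N$
weight $1$.
\end{definition}

The cohomology of such an algebra is $H=P\oplus K$, where $P=R/dN$ and
$K=\ker d|_N$. Here $P$ is a subalgebra, $K$ is an ideal, and $K\cdot K=0$. The
weight induces gradings on $E(H)$ and $\SB(H)$, whose parts of weight zero are
$E(P)$ and $\SB(P)$.

We always choose $\alpha$ so that $\alpha(P)\subset R$ and $\alpha|_K$ is the
inclusion. On the part of $E(H)$ of positive weight, $\alpha^2$ takes exact values
in $N$, so it vanishes. We take $\gamma=0$ there, and $\gamma(E(P))\subset N$. It
follows that
\begin{equation}\label{eq:weight}
\SF \text{ vanishes on the part of } \SB(H) \text{ of positive weight.}
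\end{equation}

Suppose that $H$ is a Poincar\'e duality algebra of dimension $m$ and $K\neq0$.
Then $H^m\subset K$, because $K$ is an ideal. Hence $P^m=0$, and the pairing
$K\times P\to H^m$ is perfect. In particular the ring $H$ is determined by $P$
and $m$.

Write $E=E(P)$ and $Z=\ker(E\otimes P\to\Sym^3P)$. The \emph{uniform triple
product} \cite{CN} is
$$
\ST\colon Z\to K,\qquad
\ST\Big(\sum e_i\otimes x_i\Big)=\sum\gamma(e_i)\,\alpha(x_i).
$$
It depends on $\alpha$ and $\gamma$. The next result is in the spirit of the
classification of two-term extensions in \cite{LS}. For $\ST=0$ it corresponds to
\cite[Lemma 3.4]{Z}.

\begin{proposition}\label{prop:model}
Let $\SA$ be a two-term DGA. There is a two-term DGA $\SC$, depending only on the
algebra $P$, the $P$-module $K$ and the map $\ST$, and a quasi-isomorphism
$\SC\to\SA$ that induces the identity of $P\oplus K$.
\end{proposition}

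\begin{proof}
Let $\Lambda=\bigoplus_k\Sym^kP^{>0}$ be the free algebra on $P^{>0}$. Denote the
generator corresponding to $a$ by $[a]$, and put $[1]=1$. The elements
$$
r(a,b)=a\odot b-ab\odot1,\qquad a,b\in P^{>0},
$$
span $E$ and identify it with $\Sym^2P^{>0}$. Let $\widehat E$ be $E$ with degrees
lowered by one. Define a map of right $\Lambda$-modules by
$$
\partial\colon\widehat E\otimes\Lambda\to\Lambda,\qquad
\partial(r(a,b)\otimes f)=([a][b]-[ab])\,f .
$$
Its cokernel is $P$. The map $e\otimes x\mapsto e\otimes[x]$ embeds $Z$ in
$\ker\partial$.

We claim that $Z$ generates $\ker\partial$. First, $Z$ contains the elements
\begin{equation}\label{eq:syz}
r(a,b)\otimes c+r(ab,c)\otimes1
-(-1)^{|b||c|}\big(r(a,c)\otimes b+r(ac,b)\otimes1\big),
\end{equation}
because the first two terms map to $a\odot b\odot c-abc\odot1\odot1$. Now let
$0\neq z\in\ker\partial$, and let $z_k\in\widehat E\otimes\Sym^kP^{>0}$ be its
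non-zero component with $k$ maximal. Then $z_k$ lies in the kernel of
$$
\Sym^2P^{>0}\otimes\Sym^kP^{>0}\longrightarrow\Sym^{k+2}P^{>0}.
$$
Hence $k\geq1$. The symmetric group $\mathfrak S_{k+2}$ is generated by
$\mathfrak S_2\times\mathfrak S_k$ and the transposition $(2\,3)$. So this kernel
is spanned by the elements
$$
\big(r(a,b)\otimes[c]-(-1)^{|b||c|}r(a,c)\otimes[b]\big)f,
\qquad f\in\Sym^{k-1}P^{>0}.
$$
These are the top components of multiples of \eqref{eq:syz}. Subtracting such
multiples from $z$ lowers $k$, and the claim follows by induction.

Regard $K$ as a $\Lambda$-module through $\Lambda\to P$. Let $N_\SC$ be the
quotient of $(\widehat E\otimes\Lambda)\oplus K$ by the submodule generated by the
elements $z-\ST(z)$, $z\in Z$. Let $d\colon N_\SC\to\Lambda$ be induced by
$\partial$ on the first summand and by zero on $K$. Put $\SC=\Lambda\oplus N_\SC$,
with $N_\SC\cdot N_\SC=0$ and $d\Lambda=0$. The formulas
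$$
\rho([a])=\alpha(a),\qquad \rho(e\otimes f)=\gamma(e)\rho(f),\qquad
\rho|_K=\mathrm{Id}
$$
define an algebra map $\rho\colon\SC\to\SA$ commuting with $d$. In particular $K$
injects into $N_\SC$, and by the claim it is the whole kernel of $d|_{N_\SC}$. The
cokernel of $d|_{N_\SC}$ is $P$.

It remains to check the Leibniz rule for $u,v\in N_\SC$. The element
$du\cdot v+(-1)^{|u|}u\cdot dv$ of $N_\SC$ is closed, so it lies in $K$. Its image
under $\rho$ is $d(\rho(u)\rho(v))=0$. Hence it is zero, as required.
\end{proof}

The duality argument in the next proof is that of \cite[Lemma 2.8]{CN}, carried
out so as to respect weights.

\begin{proposition}\label{prop:compare}
Let $\SA$ and $\SA'$ be two-term DGAs whose cohomologies are Poincar\'e duality
algebras of dimension $m$. Every algebra isomorphism
$\varphi\colon H^*(\SA)\to H^*(\SA')$ that preserves the weights and $\SF$ is
induced by an equivalence.
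\end{proposition}

\begin{proof}
Identify both cohomologies with $P\oplus K$ by means of $\varphi$. If $K=0$, both
DGAs map quasi-isomorphically onto $P$. So assume $K\neq0$, and choose
$\alpha,\gamma$ for $\SA$ and $\alpha',\gamma'$ for $\SA'$.

Let $Z_2$ be the part of degree $m+1$ of $\ker(E\otimes\Sym^2P\to\Sym^4P)$, and
define
$$
\Theta\colon Z_2\to H^m,\qquad
\Theta\Big(\sum e_i\otimes q_i\Big)=\sum\gamma(e_i)\,\alpha^2(q_i).
$$
Define $\Theta'$ in the same way. Multiplication in the second factor gives a map
$p\colon Z_2\to(E\otimes P)^{m+1}$ with kernel $\SB(P)^{m+1}$. On this kernel
$\Theta=\SF=\SF'=\Theta'$. So $\Theta-\Theta'=\nu\circ p$ for some linear map
$\nu\colon(E\otimes P)^{m+1}\to H^m$. Since $K\times P\to H^m$ is perfect, there
is a map $\eta\colon E\to K$ of degree $-1$ with $\nu(e\otimes x)=\eta(e)\,x$.
Replace $\gamma'$ by $\gamma'+\eta$. This is again an allowed choice, and now
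$\Theta=\Theta'$.

Let $z=\sum e_i\otimes x_i\in Z$ and $x\in P$, with $|z|+|x|=m+1$. Then
$\sum e_i\otimes(x_i\odot x)$ lies in $Z_2$. The values of $\Theta$ and $\Theta'$
on it are $\ST(z)x$ and $\ST'(z)x$. By duality $\ST=\ST'$. Proposition
\ref{prop:model} now gives quasi-isomorphisms $\SA\leftarrow\SC\to\SA'$ inducing
$\varphi$.
\end{proof}

\subsection{Sasakian manifolds}

\begin{theorem}\label{thm:main}
Let $M$ and $M'$ be compact Sasakian manifolds, and let
$\varphi\colon H^*(M,\Bbbk)\to H^*(M',\Bbbk)$ be an isomorphism of graded
algebras. Then $\varphi$ is induced by an isomorphism of minimal models over
$\Bbbk$ if and only if it preserves the Bianchi--Massey tensor.

In particular, if $M$ and $M'$ are simply connected and $\Bbbk=\QQ$, this is the
condition for $\varphi$ to be induced by a homotopy equivalence $M'_\QQ\to M_\QQ$.
\end{theorem}

\begin{proof}
Necessity is the naturality of $\SF$. Conversely, both manifolds have the same
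dimension $2n+1$. Their models \eqref{eq:tievsky} are two-term DGAs, with $R=A$
and $N=yA$. By \eqref{eq:split} we have $P=H^{\leq n}$ and $K=H^{\geq n+1}$. So
$\varphi$ preserves the weights, and Proposition \ref{prop:compare} applies.
\end{proof}

\begin{remark}\label{rem:higher}
Consider any two-term DGA with $P=H^{\leq n}$, for example $\SC$. Homogeneous
classes $a_1,\dots,a_t$ have pure weights $w_i$, and we may fix representatives of
these weights. In a defining system, $a_{i,j}$ has no component of weight greater
than $w_i+\dots+w_j+j-i$. The components of exactly this weight therefore form a
defining system, and the resulting product has weight $\sum w_i+t-2$. So the
Massey product is zero unless $t=3$ and all $a_i\in P$. This recovers
\cite[Theorem 4.4]{BFMT}.
\end{remark}

\subsection{Sphere bundles over formal manifolds}

Without the Lefschetz property, a ring isomorphism need not preserve the weights.
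The classification nevertheless survives.

\begin{theorem}\label{thm:bundles}
Let $M$ and $M'$ be closed oriented manifolds that have two-term models. They have
isomorphic minimal models if and only if there is an isomorphism of their
cohomology algebras that preserves $\SF$.
\end{theorem}

An oriented odd-dimensional sphere bundle over a closed oriented formal manifold
$B$ has the two-term model $H^*(B)\otimes\bigwedge(y)$, where $dy$ is the Euler
class. A formal manifold has one as well. So the theorem contains Zhou's
criterion \cite[Theorem 1.1]{Z} for these bundles.

\begin{proof}
Only sufficiency needs proof. Let $\SA=R\oplus N$ and $\SA'$ be the models.
Identify their cohomologies with one algebra $H=P\oplus K=P'\oplus K'$ of
dimension $m$, so that $\SF=\SF'$. If $K=0$, then $\SA$ is formal and $\SF=0$.
Proposition \ref{prop:compare}, applied to $\SA'$ and $(P'\oplus K',0)$, shows
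that $\SA'$ is formal too. So we may assume that $K$ and $K'$ are non-zero.

Let $G$ be the linear algebraic group of automorphisms of the graded algebra $H$
that preserve $\SF$. Let $\lambda(t)$ act by $t^j$ on $P^j$ and by $t^{j+1}$ on
$K^j$. It acts by $t^{m+1}$ on both $\SB(P)^{m+1}$ and $H^m$. By
\eqref{eq:weight}, $\lambda$ is a cocharacter of $G$. Define $\lambda'$ similarly.
The maximal split tori of the identity component of $G$ are conjugate under its
$\Bbbk$-points (Borel and Tits, see \cite[Theorem C.2.3]{CGP}). After changing the
identification by an element of $G(\Bbbk)$, we may therefore assume that $\lambda$
and $\lambda'$ commute. Then $H$ is a bigraded algebra
$$
H=H_{00}\oplus H_{01}\oplus H_{10}\oplus H_{11},
$$
where the indices are the weights for $\SA$ and $\SA'$, and $H^m\subset H_{11}$.

Let $R_0\subset R$ be the preimage of $H_{00}\subset P$. The subspace
$H_{10}\subset N$ is an $R_0$-submodule. Put $N_0=N/H_{10}$ and
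$$
\SD=R_0\oplus H_{01}\oplus H_{10}\oplus N_0 ,
$$
with summands of bidegrees $(0,0)$, $(0,1)$, $(1,0)$ and $(1,1)$. The differential
is $d\colon N_0\to R_0$. The algebra $R_0$ acts on $N_0$ in the given way, and on
$H_{01}$ and $H_{10}$ through $H_{00}$. The product
$H_{01}\times H_{10}\to H_{11}\subset N_0$ is that of $H$, and all other products
are zero. Since $dN_0$ annihilates $H_{01}$ and $H_{10}$, this defines a DGA. Its
cohomology is the bigraded algebra $H$, and it is a two-term DGA for each of the
two gradings.

By \eqref{eq:weight}, applied to both gradings, the tensor of $\SD$ and the tensor
$\SF=\SF'$ vanish on all bigraded components of $\SB(H)^{m+1}$ other than
$\SB(H_{00})^{m+1}$. On that component they agree, because the maps $\alpha$ and
$\gamma$ of $\SA$ induce such maps for $R_0\oplus N_0$. Proposition
\ref{prop:compare} for the first grading shows that $\SD$ is equivalent to $\SA$.
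For the second grading it shows that $\SD$ is equivalent to $\SA'$.
\end{proof}

\section{Non-formal Sasakian manifolds without Massey products}\label{sec:nonformal}

We first compute the triple products of a model \eqref{eq:tievsky}. Fix a linear
section $P\to A$, and denote a class and its lift by the same letter. Let
$\int\colon A^{2n}\to\Bbbk$ be an orientation, and identify $H^{2n+1}$ with
$\Bbbk$ by $ya\mapsto\int a$.

Call a quadruple $(a_1,a_2,a_3,a_4)$ of non-zero homogeneous elements of $P^{>0}$
\emph{admissible} if its total degree is $2n+2$ and
$a_1a_2=a_2a_3=a_3a_4=a_4a_1=0$ in $P$. For these four products write
$a_ia_j=\omega u_{ij}$ in $A$, and put
\begin{equation}\label{eq:mu}
\mu(a_1,a_2,a_3,a_4)=\int\omega\,\big(u_{12}u_{34}-(-1)^{|a_1|}u_{23}u_{41}\big).
\end{equation}
A cyclic permutation changes $\mu$ at most by a sign.

\begin{lemma}\label{lem:triple}
For an admissible quadruple, $\la a_1,a_2,a_3\ra\,a_4=\mu(a_1,a_2,a_3,a_4)$. If
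$\mu$ vanishes on all admissible quadruples, then all Massey products are zero.
\end{lemma}

\begin{proof}
The product $\la a_1,a_2,a_3\ra$ is represented by
\begin{equation}\label{eq:rep}
y\,(u_{12}a_3-a_1u_{23}).
\end{equation}
Multiplying by $a_4$ gives \eqref{eq:mu}. By Remark \ref{rem:higher}, a non-zero
Massey product is a triple product of classes in $P$, and so it is represented in
$K$. By duality, it pairs non-trivially with a class $a_4\in P$ that annihilates
the indeterminacy $a_1H+a_3H$. Then $a_4a_1=a_3a_4=0$, and the quadruple is
admissible.
\end{proof}

\begin{theorem}\label{thm:nonformal}
For every $n\geq4$, $n\neq5$, there is a simply connected compact regular Sasakian
manifold of dimension $2n+1$ which is not formal, although all its real Massey
products are zero.
\end{theorem}

\begin{proof}
Let $Y_1\subset\CP^n$ be a smooth cubic hypersurface, with hyperplane class $h$
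and primitive middle cohomology $W\subset H^{n-1}(Y_1)$. Then $W\neq0$ and $hW=0$.
Let $Y_2$ be the manifold of complete flags in $\CC^s$, where $s=n$ for $n$ even
and $s=3$ for $n$ odd. We have
$$
H^*(Y_2)=\RR[x_1,\dots,x_s]/(p_1,\dots,p_s),\qquad p_j=\sum_i x_i^j,\quad|x_i|=2 .
$$
Let $\ell=\dim_\CC Y_2$, let $\kappa$ be a very ample class on $Y_2$, and put
$\omega=h+\kappa$. Let $X\subset Y_1\times Y_2$ be a smooth intersection of
$\ell-1$ divisors of class $\omega$, so that $\dim_\CC X=n$.

By the Lefschetz hyperplane theorem, $X$ is simply connected and $\omega$ is
indivisible in $H^2(X,\mathbb Z)$. So the circle bundle $M\to X$ with Euler class
$\omega$ is a simply connected regular Sasakian manifold. We use its model with
$A=H^*(X)$. The same theorem shows that the natural map
$$
H^{\leq n}(Y_2)\oplus W\longrightarrow P
$$
is bijective in degrees less than $n$ and injective in degree $n$. We lift the
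elements of its image to $A$ by restriction from $Y_1\times Y_2$.

For $x\in H^2(Y_2)$, put
$\chi(x)=\int_{Y_2}x\kappa^{\ell-1}\big/\int_{Y_2}\kappa^\ell$. Then
\begin{equation}\label{eq:scalar}
xw=\chi(x)\,\omega w\ \text{ in } A,\qquad w\in W .
\end{equation}
Indeed, the product of either side with $w'\in W$ has integral
$\int_{Y_1}ww'\int_{Y_2}x\kappa^{\ell-1}$. Both sides pair trivially with the
classes in $h^iH^*(Y_2)$, and these span $A^{n-1}$ together with $W$.

\emph{The manifold $M$ is not formal.} Choose $w,w'\in W$ with
$\int_{Y_1}ww'\neq0$. The element
$$
\xi=\Big(\sum_i x_i\odot x_i\Big)\otimes(w\odot w')
-\sum_i(x_i\odot w)\otimes(x_i\odot w')
$$
lies in $\SB(P)$, because $p_2=0$ and $P^{>n}=0$. We have
$\gamma(\sum x_i\odot x_i)=0$ and $\gamma(x_i\odot w)=\chi(x_i)\,yw$. Hence
$$
\SF(\xi)=-\sum_i\chi(x_i)^2\int_X\omega ww' .
$$
This is non-zero, since $\chi(\kappa)=1$.

\emph{The Massey products are zero.} Consider first a quadruple $(x,w,z,w')$ of
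degrees $(2,n-1,2,n-1)$. Let $w_1,w_1'$ be the components of $w,w'$ in $W$. The
other components lie in $H^{n-1}(Y_2)$. They are zero unless $n=7$, and then they
are annihilated by $H^2(Y_2)$. By \eqref{eq:scalar},
$$
\mu(x,w,z,w')=\big(\chi(x)\chi(z)-\chi(z)\chi(x)\big)\int_X\omega w_1w_1'=0 .
$$
It remains to show that any admissible quadruple is a cyclic permutation of one of
these, or else has $\mu=0$.

Suppose that $n$ is even, and put $k=n/2$. The equations $p_1=\dots=p_k=0$ define
a smooth complete intersection in $\CP^{n-1}$. Indeed, where the Jacobian drops
rank the coordinates take fewer than $k$ distinct values, and the Vandermonde
determinant then forces all of them to vanish. This variety has dimension
$k-1\geq1$, so it is connected, and its coordinate ring is a domain. That ring
agrees with $H^*(Y_2)$ in degrees at most $n$. Hence two non-zero homogeneous
elements of $P^{>0}$ whose degrees add up to at most $n$ have non-zero product. In
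an admissible quadruple, adjacent degrees must therefore add up to exactly $n+1$.
The only odd degree occurring in $P$ is $n-1$, so the degrees alternate between
$2$ and $n-1$.

Suppose that $n\geq7$ is odd. Then $H^*(Y_2)$ is a subalgebra of both $P$ and $A$.
The only odd degree occurring in $P$ is $n$. By parity, an admissible quadruple
with an entry of degree $n$ has two such entries, which is impossible because
$P^1=0$. If at most one entry has degree $n-1$, we may assume that
$a_1,a_2,a_3\in H^*(Y_2)$. Then $u_{12}=u_{23}=0$, so $\mu=0$. Otherwise two
entries have degree $n-1$ and two have degree $2$. The latter are not adjacent,
because the only relation in $\Sym^2H^2(Y_2)$ is the definite form $p_2$, which is
not a product of real linear forms.

Lemma \ref{lem:triple} completes the proof.
\end{proof}

For even $n$, the proof also works with complex coefficients.

\section{Triple Massey products obstruct Sasakian structures}\label{sec:obstructions}

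\subsection{Dimension seven}

Let $M$ be a simply connected closed oriented $7$-manifold such that the cup
product vanishes on $V=H^2(M)$. Then
$\mu_M(a_1,a_2,a_3,a_4)=\la a_1,a_2,a_3\ra a_4$ is a quadrilinear form on $V$. It
has the symmetries of a curvature tensor in the pairs $(a_1,a_3)$ and $(a_2,a_4)$,
and it is equivalent to $\SF$ \cite[Section 1]{CN}. For $b=\dim V$, the space
$\mathcal R_b$ of complex tensors with these symmetries has dimension
$b^2(b^2-1)/12$.

For a non-degenerate symmetric bilinear form $g$ and a symmetric trilinear form
$C$ on $\CC^b$, write $g_{ij}=g(a_i,a_j)$ and $C_{ij}=C(a_i,a_j,\cdot\,)$, and put
$$
\mu_{g,C}=g_{12}g_{34}-g_{23}g_{41}+g^{-1}(C_{12},C_{34})-g^{-1}(C_{23},C_{41}).
$$
The terms in $C$ are those of the curvature of a Hessian metric \cite{To}. Let
$\Sigma_b\subset\mathcal R_b$ be the Zariski closure of the set of all
$\mu_{g,C}$. It is $GL_b$-invariant, and it is a cone because
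$\mu_{t^2g,t^3C}=t^4\mu_{g,C}$.

\begin{theorem}\label{thm:seven}
The Zariski closure of the set of tensors $\mu_M$ of simply connected compact
Sasakian $7$-manifolds with $b_2=b$ is $\Sigma_b$. For $b\geq6$ we have
$\Sigma_b\neq\mathcal R_b$. In that case some simply connected closed $7$-manifold
with the rational cohomology ring of $\#_b(S^2\times S^5)$ admits no Sasakian
structure, although this ring is that of a Sasakian manifold.
\end{theorem}

\begin{proof}
Let $M$ be Sasakian. The cup product on $V$ vanishes because $P^4=0$. We compute
as in \cite[Theorem 14]{MT}. Lift $V$ to the primitive part of $A^2$, and put
$$
v=\int\omega^3,\qquad g(a_1,a_2)=\frac1v\int\omega a_1a_2,\qquad
C(a_1,a_2,a_3)=\frac1v\int a_1a_2a_3 .
$$
Then $u_{ij}=g_{ij}\,\omega+g^{-1}C_{ij}$, as one sees by pairing with
$\omega A^2$. So \eqref{eq:mu} gives $\mu_M=v\,\mu_{g,C}\in\Sigma_b$.

This expresses $\mu_M$ as a rational function of the cubic form on $A^2$, and
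every $\mu_{g,C}$ is a value of that function. To prove density, it therefore
suffices to realize a Zariski dense set of cubic forms.

Let $Y=(\CP^q)^{b+1}$ with $q$ large, and $r=\dim_\CC Y-3$. Let $\omega$ be the
sum of the hyperplane classes, and write $H^2(Y)=\Bbbk\omega\oplus V'$. For small
rational $v_1,\dots,v_r\in V'$, suitable positive multiples of the classes
$\omega+v_i$ are very ample. They cut out a smooth threefold $X$ with
$H^2(X)=H^2(Y)$. The circle bundle over $X$ with Euler class $\omega$ is simply
connected and Sasakian. The cubic form of $X$ is the element
$$
\Psi(t,v_1,\dots,v_r)=t\prod_i(\omega+v_i)\in H^{2r}(Y)=(\Sym^3H^2(Y))^*,
$$
where $t$ is the product of the multiples. The parameters that occur are Zariski
dense, so we need to show that $\Psi$ is dominant.

By the hard Lefschetz theorem,
$H^{2r}(Y)=\bigoplus_{j=0}^3\omega^{r-j}\Sym^jV'$. Replace $v_i$ by
$\varepsilon v_i$ and divide the $j$-th component of $\Psi$ by $\varepsilon^j$. As
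$\varepsilon\to0$, the resulting polynomial maps converge to $t(1,e_1,e_2,e_3)$,
where $e_j$ are the elementary symmetric functions of the $v_i$. By Newton's
identities we may replace these by the power sums $\sum_i(v_i,v_i^2,v_i^3)$. The
derivatives of $u\mapsto(u,u^2,u^3)$ at all points span
$V'\oplus\Sym^2V'\oplus\Sym^3V'$. So for large $r$ the limit is a submersion at
some point, and hence so is $\Psi$.

Finally, counting the pairs $(g,C)$ gives $\dim\Sigma_b\leq b(b+1)(b+5)/6$. This
is less than $\dim\mathcal R_b$ when $b\geq6$. Choose a rational tensor outside
$\Sigma_b$. By \cite[Theorem 1.5]{CN}, any simply connected rational Poincar\'e
duality algebra of dimension $7$, with any linear map $\SB(H)^8\to H^7$ as tensor,
is realized by a simply connected closed manifold. Apply this to the ring of
$\#_b(S^2\times S^5)$. By \eqref{eq:split}, this is also the ring of a Sasakian
circle bundle over the blow-up of $\CP^3$ at $b$ points.
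\end{proof}

\subsection{A $K$-contact manifold with no Sasakian structure}

Consider a model \eqref{eq:tievsky} with $n\geq2$. For $x,z\in H^2$ and
$w\in H^{n-1}$, the product $\la x,w,z\ra$ is defined and has no indeterminacy,
because $P^{>n}=0$. So the subspace
$$
W_0=\{w\in H^{n-1}\mid \la x,w,z\ra=0\ \text{ for all } x,z\in H^2\}
$$
is an invariant of the homotopy type. The next obstruction is of the kind that
Voisin \cite{V} used for cohomology algebras. Hodge structures on the minimal
models of Sasakian manifolds are studied in \cite{Ka}.

\begin{proposition}\label{prop:parity}
For a compact Sasakian manifold of dimension $2n+1$ with $n\geq2$ even, the space
$W_0$ has even dimension.
\end{proposition}

\begin{proof}
The Weil operator, equal to $i^{p-q}$ on classes of type $(p,q)$, is a real
automorphism of $A$ fixing $\omega$. It extends to an automorphism of
\eqref{eq:tievsky} fixing $y$, and so it preserves $W_0$. Its square is $-1$ in
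odd degrees.
\end{proof}

\begin{theorem}\label{thm:kcontact}
There are simply connected compact $9$-manifolds $M$ and $M'$ such that:
\begin{enumerate}
\item $M$ is $K$-contact, $M'$ is Sasakian, and $H^*(M,\QQ)\cong H^*(M',\QQ)$ as
rings;
\item $M$ has a model as in Theorem \ref{thm:tievsky}, so its Massey products of
order at least four are zero;
\item $\dim W_0=3$ for $M$, so $M$ does not have the real homotopy type of a
compact Sasakian manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: forms on a torus.} Let $e^1,\dots,e^4$ be the standard basis of
$H^1(T^4)$, and put
$$
\theta=e^{13}+e^{24},\qquad n_0=0,\qquad n_1=e^{12},\qquad n_2=e^{14}.
$$
Then $\theta n_i=n_in_j=0$. The constant forms $\tau_i=3\theta+n_i$, $i=0,1,2$,
and their sum $\tau$ are symplectic, and $\tau_i\tau_j=(3\theta)^2$. Define
operators $B_1,B_2$ on $H^1(T^4)$ by $n_ia=\theta\,B_ia$. Their non-zero values on
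the basis are
$$
B_1e^3=-e^2,\quad B_1e^4=e^1,\qquad B_2e^2=-e^1,\quad B_2e^3=-e^4 .
$$
Thus $B_1^2=B_2^2=0$, and $B_1B_2=-B_2B_1$ has rank one. So $B_1$ and $B_2$
generate an exterior algebra.

\emph{Step 2: two blow-ups.} Let $S=T^4\times\CP^1\times\CP^1$. Let $t_1,t_2$ be
the unit area forms of the last two factors, and put $t_0=0$. By Tischler's
theorem \cite{Tis} and the Segre embedding, for large $q$ there are maps
$f_i\colon S\to\CP^q$ that pull back the Fubini--Study form to $\tau_i+t_i$. They
form a symplectic embedding $f\colon S\to(\CP^q)^3$ for the form
$\omega_S=\tau+t_1+t_2$. The class $3\theta$ is very ample on a product of two
elliptic curves. So there is also a holomorphic embedding $f'$ whose components
pull back the hyperplane class to $3\theta+t_i$.

Let $Y$ be the symplectic blow-up along $f$ \cite{McD}, and $Y'$ the complex
blow-up along $f'$. Both are simply connected, of real dimension $2c+8$, where $c$
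is the complex codimension of $S$. In both, $H^2$ has a basis formed by the
hyperplane classes $h_0,h_1,h_2$ and the exceptional class $e$. Also
$H^3\cong H^1(T^4)$ and
$$
H^4=H^4((\CP^q)^3)\oplus H^2(S)\oplus\Bbbk e^2 .
$$
In both cases the restrictions of the $h_i$ to $S$ are linearly independent. Hence
$\Sym^2H^2\to H^4$ is injective.

The Chern classes of a symplectic blow-up are given by the same formula as those
of a complex blow-up \cite{GP}. Hence the integral of a monomial in $h_i$, $e$ and
the Chern classes is determined by the integrals over $S$ of the monomials in the
$h_i$ and the Chern classes of $S$. Since $\tau_i\tau_j=(3\theta)^2$, all these
numbers are the same for $Y$ and $Y'$. For small rational $\varepsilon>0$, the
class $\omega=h_0+h_1+h_2-\varepsilon e$ is symplectic on $Y$ and K\"ahler on
$Y'$.

\emph{Step 3: products on $H^3(Y)$.} Let $\hat a\in H^3(Y)$ correspond to
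$a\in H^1(T^4)$. Let $D\to S$ be the exceptional divisor, and $\zeta=-e|_D$. For
$x\in H^2(Y)$ we have, up to a fixed sign,
$$
\int_Y x\,\hat a\,\hat b\,\omega^c
=\int_D x\,\zeta\,ab\,(\omega_S+\varepsilon\zeta)^c
=\int_{T^4}\sigma(x)\,ab ,
$$
where the last equality defines $\sigma(x)\in H^2(T^4)$. Integration over the
fibres of $D\to S$ sends the powers of $\zeta$ to Segre classes of the normal
bundle. These are polynomials in the $\tau_i+t_i$ and the $t_j$. So $\sigma(x)$
lies in the span $U$ of $\theta,n_1,n_2$.

The first power of $\zeta$ that contributes is $\zeta^{c-1}$. Up to non-zero
constants, the terms of lowest order in $\varepsilon$ of $\sigma(h_i)$ and
$\sigma(\omega)$ are therefore the coefficients of $t_1t_2$ in
$(\tau_i+t_i)\omega_S^2$ and $\omega_S^3$. These are non-zero multiples of
$$
\tau_0,\quad \tau_1+\tau,\quad \tau_2+\tau\qquad\text{and}\qquad\tau .
$$
The first three are linearly independent, and $\tau$ is non-degenerate. Fix
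$\varepsilon$ so small that $\sigma$ maps onto $U$ and $\sigma(\omega)$ is
non-degenerate. Then rescale $\omega$ to be integral and indivisible.

\emph{Step 4: the manifolds.} Apply Donaldson's theorem \cite{Do} $c$ times, with
large degrees $k_1,\dots,k_c$. This gives a symplectic $8$-manifold $X\subset Y$
dual to $k_1\cdots k_c\,\omega^c$ for which the Lefschetz hyperplane theorem
holds. Let $X'\subset Y'$ be a smooth complete intersection of the same degrees.
Both are simply connected, and the restriction maps from $Y$ and $Y'$ are
bijective on $H^{\leq3}$ and injective on $H^4$. The circle bundles $M\to X$ and
$M'\to X'$ with Euler class $\omega$ are simply connected. The first is
$K$-contact and the second is Sasakian.

The form $\int\omega^2xz$ on $H^2(X)$ is the same as on $H^2(X')$, so it is
non-degenerate. The form $\int\omega\hat a\hat b$ on $H^3(X)$ is non-degenerate by
Step 3. Hence $X$ has the hard Lefschetz property. Since $\Sym^2H^2(X)\to H^4(X)$
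is injective, the generators of degree at most $3$ of the minimal model of $X$ are
closed. So $X$ is $3$-formal, and it is formal because a closed oriented
$3$-formal $8$-manifold is formal \cite{FM}. This proves (2).

By Step 2 and the adjunction formula, $X$ and $X'$ have the same Euler
characteristic, and hence the same Betti numbers. For both $M$ and $M'$, the only
non-trivial product in $P^{>0}$ is an injective map $\Sym^2P^2\to P^4$. So the two
algebras $P$ are isomorphic. They determine the cohomology rings, which proves
(1).

For $x\in H^2(X)$, define $L_x$ on $H^3(X)=H^3(M)$ by $xw=\omega L_xw$. By
\eqref{eq:rep},
$$
\la x,w,z\ra=y\,\omega\,[L_z,L_x]w .
$$
So $W_0$ is the common kernel of the commutators. By Step 3, $L_x$ corresponds to
the operator on $H^1(T^4)$ given by $\sigma(x)a=\sigma(\omega)L_xa$. As $x$
varies, $L_x$ therefore runs through
$$
B^{-1}\cdot\operatorname{span}(1,B_1,B_2),
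$$
where $B$ is a fixed invertible element of the exterior algebra of Step 1. This
space maps onto the quotient of that algebra by the line spanned by $B_1B_2$. So
the commutators span exactly that line. Thus $W_0=\ker B_1B_2$ has dimension $3$,
and (3) follows from Proposition \ref{prop:parity}.
\end{proof}

\begin{thebibliography}{BBFMT}

\bibitem[BBFMT]{BBFMT} G. Bazzoni, I. Biswas, M. Fern\'andez, V. Mu\~noz and
A. Tralle, Homotopic properties of K\"ahler orbifolds, arXiv:1605.03024.

\bibitem[BFMT]{BFMT} I. Biswas, M. Fern\'andez, V. Mu\~noz and A. Tralle, On
formality of Sasakian manifolds, arXiv:1402.6861.

\bibitem[BG]{BG} C. Boyer and K. Galicki, \emph{Sasakian Geometry}, Oxford Univ.
Press, 2008.

\bibitem[CNMY]{CNMY} B. Cappelletti-Montano, A. De Nicola, J. C. Marrero and
I. Yudin, A non-Sasakian Lefschetz $K$-contact manifold of Tievsky type,
arXiv:1507.04661.

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive
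Groups}, second edition, Cambridge Univ. Press, 2015.

\bibitem[CN]{CN} D. Crowley and J. Nordstr\"om, The rational homotopy type of
$(n-1)$-connected manifolds of dimension up to $5n-3$, arXiv:1505.04184.

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, Real
homotopy theory of K\"ahler manifolds, \emph{Invent. Math.} 29 (1975), 245--274.

\bibitem[Do]{Do} S. K. Donaldson, Symplectic submanifolds and almost-complex
geometry, \emph{J. Differential Geom.} 44 (1996), 666--705.

\bibitem[ElK]{ElK} A. El Kacimi-Alaoui, Op\'erateurs transversalement elliptiques
sur un feuilletage riemannien et applications, \emph{Compositio Math.} 73 (1990),
57--106.

\bibitem[FM]{FM} M. Fern\'andez and V. Mu\~noz, Formality of Donaldson
submanifolds, \emph{Math. Z.} 250 (2005), 149--175.

\bibitem[GP]{GP} H. Geiges and F. Pasquotto, A formula for the Chern classes of
symplectic blow-ups, \emph{J. London Math. Soc.} 76 (2007), 313--330.

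\bibitem[HS]{HS} S. Halperin and J. Stasheff, Obstructions to homotopy
equivalences, \emph{Adv. Math.} 32 (1979), 233--279.

\bibitem[Ka]{Ka} H. Kasuya, Mixed Hodge structures and Sullivan's minimal models
of Sasakian manifolds, arXiv:1412.5825.

\bibitem[LS]{LS} S. Lichtenbaum and M. Schlessinger, The cotangent complex of a
morphism, \emph{Trans. Amer. Math. Soc.} 128 (1967), 41--70.

\bibitem[McD]{McD} D. McDuff, Examples of simply-connected symplectic
non-K\"ahlerian manifolds, \emph{J. Differential Geom.} 20 (1984), 267--277.

\bibitem[MT]{MT} V. Mu\~noz and A. Tralle, Simply-connected $K$-contact and
Sasakian manifolds of dimension 7, arXiv:1408.2496.

\bibitem[PS]{PS} S. Papadima and A. Suciu, The topology of compact Lie group
actions through the lens of finite models, arXiv:1511.08948.

\bibitem[Tie]{Tie} A. Tievsky, \emph{Analogues of K\"ahler geometry on Sasakian
manifolds}, Ph.D. thesis, MIT, 2008.

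\bibitem[Tis]{Tis} D. Tischler, Closed 2-forms and an embedding theorem for
symplectic manifolds, \emph{J. Differential Geom.} 12 (1977), 229--235.

\bibitem[To]{To} B. Totaro, The curvature of a Hessian metric, \emph{Internat. J.
Math.} 15 (2004), 369--391.

\bibitem[V]{V} C. Voisin, Hodge structures on cohomology algebras and geometry,
\emph{Math. Ann.} 341 (2008), 39--69.

\bibitem[YL]{YL} C. Yang and X. Liu, The pentagonal tensor and the fourth
obstruction to formality, arXiv:2611.34315.

\bibitem[Z]{Z} J. Zhou, Formality of sphere bundles, \emph{Algebr. Geom. Topol.}
25 (2025), 2297--2315.

\end{thebibliography}

\end{document}
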